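\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\og}{\omega}
\newcommand{\Dt}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\one}{{\bf 1}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\title{\Large Global uniqueness after Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
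\maketitle

\begin{abstract}
We study isotropic solutions of the spatially homogeneous Boltzmann equation for Bose-Einstein particles with the hard sphere kernel. Measure-valued solutions exist globally and condense at low temperature, but the known uniqueness theorems exclude a condensate. We prove global uniqueness with a condensate for large data. Suppose the initial datum has a finite second moment and consists of an atom at zero energy and a nonincreasing density $f_0$ with $xf_0(x)\to a>0$ as the energy $x$ tends to $0$. Then there is exactly one conservative measure-valued solution, and it keeps this form for all time. No smallness is assumed, and no condition is put on competing solutions. We also show that every nonincreasing datum with a finite second moment, for instance a Maxwellian, has a nonincreasing solution. This solution takes the above form immediately after a condensate appears, so it cannot branch at any later time.
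\end{abstract}

\section{Introduction}

A dilute, spatially homogeneous gas of bosons is described by the equation of Nordheim \cite{Nordheim} and Uehling and Uhlenbeck \cite{UU},
\begin{equation}\label{BN}
\frac{\p f}{\p t}=\int_{{\mathbb R}^3\times{\mathbb S}^2}B\,\big(f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\big)\dd\og\dd{\bf v}_* .
\end{equation}
We consider the hard sphere model $B=(4\pi)^{-2}|({\bf v}-{\bf v}_*)\cdot\og|$ and solutions that depend only on the energy $x=|{\bf v}|^2/2$. Then (\ref{BN}) reads
\begin{equation}\label{strong}
\p_tf(x)=\iint W\big[f(y)f(z)(1+f(x)+f(x_*))-f(x)f(x_*)(1+f(y)+f(z))\big]\sqrt{yz}\dd y\dd z,
\end{equation}
where $x_*=(y+z-x)_+$ and
$$W(x,y,z)=\frac{\min\{\sqrt x,\sqrt y,\sqrt z,\sqrt{x_*}\}}{\sqrt{xyz}}\qquad (xyz>0).$$
On the boundary one sets $W(0,y,z)=(yz)^{-1/2}$ for $yz>0$, $W(x,0,z)=W(x,z,0)=(xz)^{-1/2}$ for $0<x<z$, and $W=0$ otherwise.

Lu \cite{Lu2004} proved that (\ref{strong}) has a global solution in the class of positive measures for every datum of finite mass and energy. Escobedo and Vel\'azquez \cite{EV1,EV2} and Lu \cite{Lu2013} showed that an atom at $x=0$, the Bose-Einstein condensate, can form in finite time. Convergence of the condensate to its equilibrium value was obtained in \cite{Lu2016,CL2019}. Cai and Lu \cite{CL2026} and Luo and Liu \cite{LL} then studied how this depends on the interaction potential. Several of these theorems say that \emph{there exists} a solution with a given behaviour. They do not say that the datum determines the solution.

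Uniqueness is known for cut-off kernels \cite{Lu2000}, for bounded solutions \cite{EV2,BE,LiLu}, and for solutions with $\int f\dd x<\infty$ \cite{Lu2014,Cai}. None of these classes contains a condensed solution of (\ref{strong}), not even the equilibrium. Formal arguments \cite{ST,LLPR,Spohn} predict that a condensate is accompanied by a Rayleigh-Jeans singularity $f\sim a(t)/x$. For reduced systems that keep only the collisions with the condensate, weak solutions were constructed in \cite{KV,CE}. For such a system Escobedo \cite{Esc2025} obtained local in time solutions with this singularity, starting from $1/x$ cut off smoothly at a large energy. A perturbative theory for the wave kinetic equation near Rayleigh-Jeans equilibria is given in \cite{EM}. To our knowledge there has been no uniqueness theorem for (\ref{strong}) with a condensate, even locally in time.

To state the weak form, put $\Dt\vp=\vp(x)+\vp(x_*)-\vp(y)-\vp(z)$ and
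$$\cK[\vp]=W\Dt\vp,\qquad \cJ[\vp](y,z)=\frac12\int_0^{y+z}\cK[\vp]\sqrt x\dd x,\qquad
\cQ(F)[\vp]=\int\cJ[\vp]\dd^2F+\int\cK[\vp]\dd^3F .$$

\begin{definition}[\cite{CL2019,CL2026}]\label{def}
A family $\{F_t\}_{t\ge0}$ of positive Borel measures on $[0,\infty)$ is a conservative measure-valued isotropic solution, or simply a \emph{solution}, if the following hold. The mass $N=\int\dd F_t$ and the energy $E=\int x\dd F_t$ are finite and constant. For every $\vp\in C_b^2([0,\infty))$ the function $t\mapsto\int\vp\dd F_t$ is $C^1$, with derivative $\cQ(F_t)[\vp]$.
\end{definition}

We use two known facts, see \cite{Lu2013} and \cite[Section 1]{CL2026}. Test functions in $C_b^{1,1}$ (bounded, with bounded Lipschitz derivative) are allowed. For such $\vp$, the functions $\cK[\vp]$ and $(1+\sqrt y+\sqrt z)^{-1}\cJ[\vp]$ are bounded and continuous.

\medskip
{\bf Notation.} We write $n(t)=F_t(\{0\})$, $M_2(F)=\int x^2\dd F$ and $\Dt_h\vp(z)=\vp(z+h)+\vp(z-h)-2\vp(z)$. For a signed measure $D=D^+-D^-$ let $\|D\|=\int\dd|D|$ and $\|D\|_1=\int(1+x)\dd|D|$. Weak convergence is tested against $C_b([0,\infty))$; solutions are weakly continuous in time. The collision frequency is
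$$\nu(y,z)=\int_0^{y+z}W\sqrt x\dd x=\sqrt{y\vee z}+\frac{y\wedge z}{3\sqrt{y\vee z}},$$
and $\int\nu(y,z)\dd F(z)\le\nu_0:=\frac43(N+\sqrt{NE})$ for $y\le1$.

\medskip
{\bf Monotone and Condensed States.} Let $\cM$ be the set of measures
$$F=n\delta_0+f(x)\sqrt x\dd x,\qquad n\ge0,\quad f\ge0\ \hbox{nonincreasing},\quad E>0,\quad N+M_2(F)<\infty .$$
We take $f$ right continuous. Note that $x^{3/2}f(x)\le\frac32F((0,x])$. A solution with $F_t\in\cM$ for all $t$ is called \emph{monotone}. Let
$$\cR=\Big\{F\in\cM\ \Big|\ n>0,\ \ \lim_{x\to0}xf(x)\ \hbox{exists in }(0,\infty)\Big\}.$$
Every Maxwellian belongs to $\cM$, and every Bose-Einstein distribution with $E>0$ and a condensate belongs to $\cR$.

\medskip
{\bf Main Result.}

\begin{theorem}\label{main}
(I) For every $F_0\in\cR$ there is exactly one solution $F_t$ on $[0,\infty)$ with initial datum $F_0$, and $F_t\in\cR$ for all $t\ge0$.

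(II) Let $F_0\in\cR$, and let $F^k_t$ be any solutions with $F_0^k\to F_0$ weakly and $\sup_kM_2(F_0^k)<\infty$. Then $F_t^k\to F_t$ weakly, uniformly on bounded time intervals.

(III) For every $F_0\in\cM$ there is a monotone solution with initial datum $F_0$. If $G_t$ is a monotone solution and $G_s(\{0\})>0$, then $G_t\in\cR$ for all $t>s$. Hence any solution that agrees with $G$ at a time $t>s$ agrees with it at all later times.
\end{theorem}

\begin{remark}
(1) Uniqueness in (I) holds among all solutions of Definition \ref{def}. A competitor is not assumed to be monotone, to have a density, or to have increasing entropy. The mass, the energy and the initial condensate are arbitrary positive numbers, and the datum need not be near an equilibrium. For $F_0\in\cR$, any property proved for some solution therefore holds for the solution. An example is the strong convergence to equilibrium of \cite{CL2019}.

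(2) The theorem does not exclude branching at or before the instant at which the condensate first appears. This includes the instant $t=0$ for a datum in $\cM\setminus\cR$ with an atom. Nonmonotone data and other kernels are not treated.

(3) If $f\sim a/x$, the collisions with the condensate act at energy $x$ at a rate of order $na/\sqrt x$, and their gain and loss terms are both infinite. A direct Gronwall argument is therefore impossible. Instead we use three structural facts. The equation preserves monotonicity. Convex functions can serve as lower barriers for arbitrary solutions. Functions close to $a/x$ can serve as upper barriers for monotone solutions. These facts keep any competitor above the Rayleigh-Jeans profile of the monotone solution, up to a factor $1-\vep$. Under this constraint the unbounded part of the collision operator is dissipative in a weighted total variation norm.

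(4) Positivity of the cubic term on convex test functions is taken from \cite{EV2,Lu2013,CL2019}. The positive kernel of the three-wave operator linearized at $1/x$ appears in \cite{Spohn,Esc2020}. Weighted total variation estimates follow \cite{MW,LM}, and barriers were used for the classical Boltzmann equation in \cite{GPV}. The proof of Proposition \ref{RJ}(c) adapts the method of \cite{Sil} for reducing oscillations.
\end{remark}

Section 2 rewrites the collision integrals and proves a Kato inequality. Section 3 constructs monotone solutions. Section 4 gives lower bounds for arbitrary solutions, and Section 5 determines the singularity of monotone solutions. The theorem is proved in Section 6.

\section{Some Properties of the Collision Integrals}

For $0\le x\le y\le z$ with $y>0$, put $h=y-x$ and
$$\cS_1[\vp]=\frac{\Dt_h\vp(z)}{\sqrt{yz}},\qquad
\cS_2[\vp]=\sqrt{\frac{x+y-z}{xyz}}\,\big(\vp(z)+\vp(x+y-z)-\vp(x)-\vp(y)\big),$$
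with $\cS_2=0$ unless $z<x+y$. The square root in $\cS_2$ is at most $(yz)^{-1/2}$, and $\cS_2\ne0$ requires $z<2y$. The three values of $\cK[\vp]$ obtained by putting $x$, $y$ or $z$ in the first place add up to $\cS=\cS_1+\cS_2$. Let $\chi=2$ if $x<y<z$ and $\chi=1$ otherwise, and define
$$\cT_j(F_1,F_2,F_3)[\vp]=\int_{x\le y\le z,\ y>0}\chi\,\cS_j[\vp]\dd F_1(x)\dd F_2(y)\dd F_3(z),\qquad \cT=\cT_1+\cT_2 .$$
Then
\begin{equation}\label{sorted}
\int\cK[\vp]\dd^3F=\cT(F,F,F)[\vp].
\end{equation}
We call the three arguments the bottom, middle and top slots. We write $\cT^\kappa$ and $\cQ^\kappa$ when the triples with $y\le\kappa$ are omitted from $\cT$. These truncated forms converge absolutely for bounded Borel test functions.

\begin{lemma}\label{basic}
Let $F_t$ be a solution and $T<\infty$.

(a) $n(t)\ge e^{-\nu_0(t-s)}n(s)$ for $t\ge s$.

(b) If $n(0)>0$, then $\int_0^TF_t((0,r])^2\dd t\le Cr$ for $0<r\le1$, with $C$ independent of $r$.

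(c) $1+M_2(F_t)\le e^{Ct}(1+M_2(F_0))$, with $C=C(N,E)$.
\end{lemma}

\begin{proof}
Let $\vp=(1-x/r)_+^2$. Since $\vp$ is convex, $\cS_1[\vp]$ and $\cS_2[\vp]$ are nonnegative. Also $\Dt_y\vp(z)\ge y^2/r^2$ for $y\le z\le r$. Keeping only $x=0$ and $y,z\in[r/2,r]$ in (\ref{sorted}), we get
$$\frac{\rm d}{{\rm d}t}\int\vp\dd F_t\ge-\nu_0\int\vp\dd F_t+\frac{n(t)}{4r}F_t([r/2,r])^2 .$$
Dropping the last term and letting $r\to0$ gives (a). Integrating in time and summing over dyadic intervals by Minkowski's inequality gives (b).

For (c), take $L\ge1$, and let $\vp=x^2$ on $[0,L]$ and $\vp=2Lx-L^2$ beyond. This test function is allowed by conservation of energy. We have $\cS[\vp]\le4y$, and for $y\le z$,
$$\cJ[\vp](y,z)\le\nu(y,z)\,y\min\{z,L\}\le\tfrac43y(1+\vp(z)).$$
Apply Gronwall's lemma and let $L\to\infty$.
\end{proof}

Next we need a pointwise form of the equation. For $0\le v<x$ put
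$$I_f=\int_v^xf(y)f(x+v-y)\dd y,\qquad R_f=\int_v^\infty f(y)f(x+y-v)\dd y,$$
$$S_f(x)=\int_0^\infty\!\!\int_0^\infty f(x+y)f(x+z)f(x+y+z)\dd y\dd z,$$
and, with $x'=(x+v)/2$,
\begin{align}
q_f(v,x)&=I_f+2R_f-4f(x)\int_v^xf\label{q1}\\
&=2\int_v^{x'}f(y)\Dt_{y-v}f(x)\dd y+2\int_{x'}^\infty f(y)f(x+y-v)\dd y-4f(x)\int_{x'}^xf .\label{q2}
\end{align}
If $v=0$ and $f$ is not integrable at $0$, then (\ref{q2}) is the definition.

\begin{lemma}\label{pointwise}
For $F\in\cM$ define
\begin{align}
Q(F)(x)={}&\int W\dd^2F-f(x)\int\nu(x,z)\dd F(z)+S_f(x)+\frac n{\sqrt x}\,q_f(0,x)\nonumber\\
&+\frac1{\sqrt x}\int_0^x\big\{f(v)q_f(v,x)+f(x)(I_f-2R_f)\big\}\sqrt v\dd v .\label{Q}
\end{align}
Let $K\subset(0,\infty)$ be compact. Then $\|Q(F)\|_{L^1(K)}\le C(K,N,E)$, and $\cQ(F)[\vp]=\int\vp\,Q(F)\sqrt x\dd x$ for smooth $\vp$ supported in $K$. For bounded Borel $\psi$ supported in $K$ and small $\kappa$,
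\begin{equation}\label{Qkappa}
\Big|\cQ^\kappa(F)[\psi]-\int\psi\,Q(F)\sqrt x\dd x\Big|\le C\sqrt\kappa\,\sup|\psi| .
\end{equation}
Moreover, with $k=f(x)$, $e=(f-k)_+$ and $o=f\wedge k$,
\begin{align}
f(v)q_f+k(I_f-2R_f)&=e(v)q_f+2k\big[I_e-k^2(x-v)\big],\label{id1}\\
q_f(v,x)&=I_e-2\int_v^xe(y)\big[k-o(x+y-v)\big]\dd y+2R_o-3k^2(x-v).\label{id2}
\end{align}
\end{lemma}

\begin{proof}
The first two terms in (\ref{Q}) are the quadratic part. The cubic terms involving the atom are $\cT_1(n\delta_0,F,F)[\vp]=n\int\vp\,q_f(0,x)\dd x$. For the other cubic terms, first restrict (\ref{strong}) to collisions whose smallest energy $v$ exceeds $\vep$. Then all integrals converge absolutely. There are three cases.

If $x$ is the smallest energy, the terms containing $f(x)$ cancel, because $\iint_{y,z>x}f(y)f(z)=2\iint_{x<y<z}f(y)f(z)$. This leaves $S_f$. If $x$ is the largest energy, the coefficient of $\sqrt{v/x}\dd v$ is
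$$(f(v)+f(x))I_f-2f(v)f(x)\int_v^xf .$$
If $x$ is one of the two intermediate energies, we use $\int_v^\infty(f(x+y-v)-f(y))\dd y=-\int_v^xf$, and the coefficient is
$$2(f(v)-f(x))R_f-2f(v)f(x)\int_v^xf .$$
The last two expressions add up to the braces in (\ref{Q}).

Since $f$ is monotone, $\|\Dt_hf\|_{L^1(K)}\le Ch$ for small $h$. Also $\int yf\dd y\le\sqrt{NE}$. So (\ref{q2}) is bounded in $L^1(K)$ uniformly in $v$, and we may let $\vep\to0$. For small $\kappa$, the triples omitted in $\cQ^\kappa$ contribute only through $\cS_1$. The same bound, with $h/\sqrt y\le\sqrt\kappa$, gives (\ref{Qkappa}). Finally (\ref{id1}) and (\ref{id2}) follow by substituting $f=k+e$ on $(0,x)$ and $f=o$ on $(x,\infty)$.
\end{proof}

In particular the density of a monotone solution is Lipschitz in time with values in $L^1_{\rm loc}(0,\infty)$, and $\p_tf=Q(F_t)$. For arbitrary solutions we use the following substitute.

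\begin{lemma}[Kato inequality]\label{kato}
Let $F_t$ be a solution. Let $g(t,x)$ be absolutely continuous in $t\in[t_0,t_1]$ with values in $L^1_{\rm loc}(0,\infty)$, and bounded in $BV_{\rm loc}(0,\infty)$ uniformly in $t$. Put $D_t=F_t-g\sqrt x\dd x$ on $(0,\infty)$. Let $\og_\pm\ge0$ be Lipschitz with compact support in $(0,\infty)$, and set
$$Y(t)=\int\og_+\dd D_t^++\int\og_-\dd D_t^- .$$
Call a Borel function $\psi$ admissible at time $t$ if $-\og_-\le\psi\le\og_+$ and $\int\psi\dd D_t=Y(t)$. Suppose $\Gamma_\kappa\in L^1(t_0,t_1)$ and, for a.e.\ $t$ and all admissible $\psi$,
$$\cQ^\kappa(F_t)[\psi]-\int\psi\,\p_tg\sqrt x\dd x\le\Gamma_\kappa(t).$$
Then $Y(t_1)\le Y(t_0)+\liminf_{\kappa\to0}\int_{t_0}^{t_1}\Gamma_\kappa\dd t$.
\end{lemma}

Note that an admissible $\psi$ equals $\og_+$ $D_t^+$-a.e.\ and equals $-\og_-$ $D_t^-$-a.e.

\begin{proof}
Let $J_\sigma$ be an even mollifier. Put $D^\sigma=J_\sigma*D_t$, $\psi_\sigma=\og_+\one_{D^\sigma>0}-\og_-\one_{D^\sigma<0}$ and $\vp_\sigma=J_\sigma*\psi_\sigma$. The function
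$$Y^\sigma(t)=\int\psi_\sigma D^\sigma\dd x=\int\vp_\sigma\dd D_t$$
tends to $Y(t)$ as $\sigma\to0$, by lower semicontinuity and the inequality $(D^\sigma)_\pm\le J_\sigma*D_t^\pm$. It is absolutely continuous, with derivative $\cQ(F_t)[\vp_\sigma]-\int\vp_\sigma\p_tg\sqrt x\dd x$.

For small $\kappa$ the omitted triples contribute only through $\cS_1$, with $z$ in a fixed compact subset of $(0,\infty)$. On a neighbourhood of this set,
$$J_\sigma*(z^{-1/2}F_t)=z^{-1/2}D^\sigma+r_\sigma,\qquad r_\sigma=J_\sigma*g+\big[J_\sigma*(z^{-1/2}D_t)-z^{-1/2}J_\sigma*D_t\big].$$
The variation of $r_\sigma$ is bounded uniformly in $\sigma$ and $t$, because $\int|z||J_\sigma'(z)|\dd z\le C$. Also
$$D^\sigma\Dt_h\psi_\sigma\le(D^\sigma)_+\Dt_h\og_++(D^\sigma)_-\Dt_h\og_-\le Ch|D^\sigma| .$$
Hence $\int z^{-1/2}\Dt_h\vp_\sigma\dd F_t\le Ch$, and the omitted triples contribute at most $C\sqrt\kappa$.

The rest of the derivative has the form $\int\vp_\sigma\dd\Pi_t$, where $\Pi_t$ is a finite measure independent of $\sigma$ whose total variation is integrable in $t$. For fixed $t$, every weak-$*$ limit point of $\vp_\sigma$ in $L^\infty(|\Pi_t|+|D_t|)$ has an admissible representative, since $Y^\sigma(t)\to Y(t)$. Thus $\limsup_{\sigma\to0}\int\vp_\sigma\dd\Pi_t\le\Gamma_\kappa(t)$. Apply Fatou's lemma and let $\kappa\to0$.
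\end{proof}

\section{Existence of Monotone Solutions}

\begin{proposition}\label{exist}
Every $F_0\in\cM$ is the initial datum of a monotone solution.
\end{proposition}

\begin{proof}
For small $\vep$, let $Q_\vep$ be the right side of (\ref{strong}) restricted to $x,y,z,x_*\ge\vep$. Consider bounded nonincreasing functions $f\ge0$ on $[\vep,\infty)$ that vanish beyond $1/\vep$ and have mass at most $N+1$. We can write $Q_\vep f=T-\ell f$, where $T\ge0$ and $\ell$ are continuous and $|\ell|\le C_\vep$ on $[\vep,1/\vep]$.

{\bf Step 1.} \emph{If $0<\tau\le1/C_\vep$, then $f+\tau Q_\vep f$ is nonnegative and nonincreasing.}

By approximation in $L^1$ we may assume that $f$ is a step function. The jumps of $(1-\tau\ell)f+\tau T$ are then nonpositive. It remains to show that $Q_\vep f$ is nonincreasing on each interval where $f$ equals a constant $k$.

In the quadratic part, $W(x,y,z)\one_{x_*\ge\vep}$ is nonincreasing in $x$. The truncated collision frequency is $\nu(x,z)-\frac43\vep^{3/2}(xz)^{-1/2}$, which is nondecreasing in $x$.

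The cubic part is given by (\ref{Q}), with $n=0$ and $v$ running from $\vep$. The term $S_f$ is nonincreasing. For the last term use (\ref{id1}) and (\ref{id2}). The functions $e$ and $o$ do not change as $x$ moves in the interval, and $e$ vanishes on it and to the right of it. For fixed $v$, the functions $x^{-1/2}I_e$, $x^{-1/2}R_o$ and $-x^{-1/2}(x-v)_+$ are nonincreasing in $x$. Finally, $k-o=\sum_jc_j\one_{[s_j,\infty)}$ with $c_j\ge0$ and $s_j>x$, so
$$U(x):=\int_v^xe(y)[k-o(x+y-v)]\dd y=\sum_jc_j\int_{v+s_j-x}^\infty e\le x\sum_jc_j\,e(v+s_j-x)=xU'(x).$$
Hence $-x^{-1/2}U$ is nonincreasing too. This proves the claim.

{\bf Step 2.} Take $\tau=\min\{\vep,1/C_\vep\}$. Start from $f^0=f_0\one_{[\vep,1/\vep]}+c\one_{[\vep,2\vep]}$, where the second term has mass $F_0(\{0\})$, and set
$$f^{j+1}=(f^j+\tau Q_\vep f^j)\one_{[\vep,1/\vep]},\qquad F^j=f^j\sqrt x\dd x .$$
Each $f^j$ is bounded and nonincreasing. Mass and energy are lost only through the cut at $1/\vep$. Let $L_j$ be the second moment of the part removed at step $j$. Since $\Dt(x^2)=2(x-y)(x-z)$ is at most $2yz$ for $x\le y+z$, and $|\cK[x^2]|\le x+y+z$, we have
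$$M_2(F^{j+1})+L_j\le M_2(F^j)+C\tau(1+M_2(F^j)).$$
So on bounded time intervals $M_2(F^j)$ and $\sum L_j$ are bounded, and the total loss of mass and energy is $O(\vep)$.

Let $\vp\in C_b^2$ and $x,y,z\ge\vep$. If $0<x_*<\vep$, then $|\Dt\vp|\le Cyz$ and $x>z$, so $|\cK[\vp]|\le C\sqrt{\vep y}$. The truncation changes $\cJ[\vp]$ by at most $C\sqrt\vep$. Hence for $j\tau\le T$,
$$\int\vp\dd F^j-\int\vp\dd F^0=\tau\sum_{i<j}\cQ(F^i)[\vp]+O(\sqrt\vep).$$
By the Arzel\`a-Ascoli theorem, a subsequence of the interpolated measures converges weakly, locally uniformly in time, as $\vep\to0$. By the continuity of $\cJ[\vp]$ and $\cK[\vp]$ and the bound on $M_2$, the limit is a solution with datum $F_0$. By Helly's theorem it has a nonincreasing density on $(0,\infty)$.
\end{proof}

\section{Lower Bounds for Arbitrary Solutions}

If $\phi\ge0$ is convex and nonincreasing and $x\phi(x)\le a$, then (\ref{q2}) gives
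\begin{equation}\label{qconvex}
q_\phi(v,x)\ge2\int_v^{x'}\phi(y)\Dt_{y-v}\phi(x)\dd y-3a\phi(x)\ge-3a\phi(x).
\end{equation}
We write $q^-=\max\{-q,0\}$.

\begin{lemma}\label{lower}
Let $F_t$ be a solution. Let $\phi\ge0$ be Lipschitz on $[t_0,t_1]\times[0,\infty)$, and convex and nonincreasing in $x$. Assume $\phi(t,0)>0$, $\phi(t,1)=0$ and $x\phi\le a$. Suppose that for some $\theta>0$ and a.e.\ $(t,x)$,
\begin{equation}\label{sub}
\sqrt x\,\big(\p_t\phi+(8a^2+\nu_0)\phi\big)+\theta\one_{x\le\theta}\le n(t)q_\phi(0,x)-N\sup_{0<v<x}q_\phi(v,x)^- .
\end{equation}
If $F_t\ge\phi\sqrt x\dd x$ at $t=t_0$, then the same holds on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Decreasing $\theta$, we may assume that $\theta<1$ and
\begin{equation}\label{logl}
1-\phi(z+h)/\phi(z)\le\min\{1,h/\theta\}\qquad(z\le\theta,\ h\ge0).
\end{equation}
Let $\Phi=\phi\sqrt x\dd x$ and $D=F-\Phi$ on $(0,\infty)$. Then $D^-=w\sqrt x\dd x$ with $0\le w\le\phi$. Write
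$$F=P+Z,\qquad P=p\sqrt x\dd x,\quad p=\phi-w,\qquad Z=D^++n\delta_0 .$$
Let $\og=\og_0+\vep\min\{1,(2-x)_+\}$, where $\og_0=(1-x/\theta)_+$ and $\vep\in(0,1)$ is chosen below. Let $\og_r=\og\min\{1,(x/r-1)_+\}$. We use Lemma \ref{kato} with $\og_+=0$ and $\og_-=\og_r$. Thus we need a lower bound for $\cQ^\kappa(F)[\psi]$ when
$$0\le\psi\le\og_r,\qquad \psi w=\og_rw\ \hbox{ a.e.},\qquad \psi=0\ \ Z\hbox{-a.e.}$$

The quadratic part is at least $-\nu_0\int\psi\dd\Phi$. We expand the cubic part according to the number of factors $Z$. The term with three factors $Z$ is nonnegative, since $\psi=0$ $Z$-a.e. Omitted triples with $P$ in the bottom or middle slot can be restored at a cost $C_r\kappa$, since $p$ is bounded. Constants $C$ without a subscript do not depend on $r$ or $\kappa$.

{\bf Step 1.} \emph{Terms with at most one factor $Z$.} Replace $P$ by $\Phi=P+D^-$, one slot at a time, starting from the top. Each error term contains $D^-$, a measure of bounded mass, and a third factor. The third factor is either a bounded density in the bottom or middle slot, or $\Phi$ in the top slot. In the first case, the integral of $(yz)^{-1/2}$ over that slot is bounded. In the second case, $\phi\one_{(y,\infty)}$ is integrable and of bounded variation, so
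$$\Big|\int_y^\infty\cS[\psi]\dd\Phi(z)\Big|\le Cy^{-1/2}\Big(\min\{h,1\}+\int_y^{2y}\phi\Big)\le C .$$
The total error is therefore at most $C\|D^-\|$.

After the replacement we can use the cubic part of (\ref{Q}). By (\ref{id1}) and (\ref{qconvex}), the term without $Z$ is at least $-8a^2\int\psi\dd\Phi$.

In the part linear in $Z$, terms with $Z$ at the point $x$ vanish against $\psi$, and the contribution of $S_f$ is nonnegative. Placing $Z$ at $v$ gives $\int_{[0,x)}q_\phi(v,x)\dd Z(v)$, which is at least the right side of (\ref{sub}). The remaining terms come from varying $I_f$, $R_f$ and $\int_v^xf$ in
$$(\phi(v)+\phi(x))I_f+2(\phi(v)-\phi(x))R_f-4\phi(v)\phi(x)\int_v^xf .$$
With $h=y-v$, this variation is at least
$$2\int_{(v,x)}\Big\{\phi(v)\Dt_h\phi(x)+\phi(x)\big[\phi(x-h)-\phi(x+h)\big]\Big\}\frac{{\rm d}Z(y)}{\sqrt y}\ge0 .$$
By (\ref{sub}), the quadratic part and the terms of this step add up to at least
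\begin{equation}\label{step1}
\int\psi\,\p_t\phi\sqrt x\dd x+\theta\int_0^\theta\psi\dd x-C\|D^-\| .
\end{equation}

{\bf Step 2.} \emph{Terms with two factors $Z$.} Let these sit at $v\le y$, where $y>\kappa$. Put $h=y-v$ and $c(z)=\min\{1,\sqrt{z/v}\}$, with $c=1$ if $v=0$. Integrating $\cK(v,y,z)+\cK(y,v,z)+\cK(z,v,y)$ against ${\rm d}P(z)$ gives $y^{-1/2}\Gamma$, where, after dropping nonnegative terms,
$$\Gamma\ge\int_0^\infty c(z)\big[p(z)-p(z+h)\big]\big[\psi(z+h)-\psi(z)\big]\dd z+\int_0^yc\,p\,\psi\dd z .$$
Insert $p=\phi-w$ in the first integral, and put $d(z)=\phi(z)-\phi(z+h)$.

The function $d$ is nonnegative and nonincreasing, and $c(z)=c(z-h)=1$ for $z\ge y$. So the part containing $\phi$ is at least $-\int_0^yc\,d\,\psi$. Since $w\le\phi$, we have $p-d=\phi(z+h)-w\ge-wd/\phi$, the last expression being read as $0$ where $\phi=0$. Together with the second integral, the part containing $\phi$ is therefore at least
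$$-\int_0^yc\,\og\,w\,\frac d\phi\dd z .$$

Since $\psi\le\og_r$ and $\psi w=\og_rw$, the part containing $w$ is at least
$$\int_0^\infty c(z)\big[w(z+h)-w(z)\big]\big[\og_r(z+h)-\og_r(z)\big]\dd z .$$
Replacing $\og_r$ by $\og$ costs at most $C\min\{h,r\}$. We also have $0\le\og(z)-\og(z+h)\le C\sqrt h\sqrt{z+h}$. So this part is at least
$$\int_0^\infty c\,w\,\big[\og(z)-\og(z+h)\big]\dd z-C\sqrt h\,\big(\|D^-\|+\sqrt r\,\big).$$

By (\ref{logl}), $\og(z)-\og(z+h)\ge\og_0(z)\min\{1,h/\theta\}\ge\og_0\,d/\phi$. Thus of the term $-\int c\,\og wd/\phi$ only $-\vep\int_0^ywd/\phi$ is left. Use $d/\phi\le\sqrt{h/\theta}$ for $z\le\theta/2$, and $d/\phi\le1$ for $\theta/2<z<y$. Since $h\le y$, we obtain
\begin{equation}\label{step2}
y^{-1/2}\Gamma\ge-\vep\theta^{-1/2}\int_0^{\theta/2}w\dd z-C\big(\|D^-\|+\sqrt r\,\big).
\end{equation}

{\bf Step 3.} The pairs $(v,y)$ have total weight at most $N^2$. Also $\psi\ge\frac12$ a.e.\ on $\{w>0\}\cap(2r,\theta/2)$, so
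$$\int_0^\theta\psi\ge\frac1{2\sup\phi}\int_0^{\theta/2}w-r .$$
For small $\vep$, the second term of (\ref{step1}) absorbs the first term on the right of (\ref{step2}). Apply Lemma \ref{kato} and let $r\to0$. This gives
$$\vep\|D_t^-\|\le\int\og\dd D_t^-\le C\int_{t_0}^t\|D_s^-\|\dd s,$$
and hence $D_t^-=0$.
\end{proof}

Our barriers are built from
$$\Theta(s)=\big(s^{-1}+\mu s^{-3/4}-1-\mu\big)_+,\qquad 0<\mu\le1 .$$
This function is convex and nonincreasing, vanishes for $s\ge1$, and satisfies $s^{-1}-2\le\Theta(s)\le(1+\mu)/s$.

\begin{lemma}\label{profile}
There are $s_0\in(0,\frac12)$ and $c>0$, depending on $\mu$, such that for $0<v<s$,
$$q_\Theta(v,s)\ge c\,s^{-3/4}\one_{\{v\le s_0/2,\ s\le1\}}-6\,\Theta(s)\one_{s>s_0}.$$
\end{lemma}

\begin{proof}
Near $0$ we have $1/\Theta=s-\mu s^{5/4}+O(s^{3/2})$, and this expansion can be differentiated. So $1/\Theta$ is concave on some interval $(0,s_1]$. For small $s$, let $1/H$ be its tangent line at $s$. Then
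$$H(y)=\frac\alpha{y+\beta},\qquad \alpha=1+\tfrac54\mu s^{1/4}+O(s^{1/2}),\qquad 0\le\beta\le s .$$
The function $X=\Theta-H$ is nonnegative on $(0,s_1]$ and vanishes at $s$. Direct integration gives
$$q_H(v,s)=\alpha^2\Big(\frac2{s+v+2\beta}+\frac2{s-v}-\frac4{s+\beta}\Big)\log\frac{s+\beta}{v+\beta}\ge0 .$$
Expanding (\ref{q1}) and dropping nonnegative terms,
$$q_\Theta(v,s)\ge q_H(v,s)+2\int_v^sX(y)\Dt_{y-v}H(s)\dd y+2\int_s^{s_1/2}X(y)H(y+s-v)\dd y-2\int_{s_1/2}^\infty H^2 .$$
The first integral is nonnegative. For small $s$ we have $yX(y)\ge\mu s^{1/4}$ on $[81s,82s]$. Hence $q_\Theta(v,s)\ge cs^{-3/4}$ for $0<v<s\le s_0$, if $s_0$ is small.

For $s>s_0$ use (\ref{qconvex}) with $a=2$. If also $s\le1$ and $v\le s_0/2$, the integral in (\ref{qconvex}) is bounded below by a positive constant. Indeed, its range has length at least $s_0/4$, and on it $\Theta(y)\ge\frac12$ and $\Dt_h\Theta(s)\ge h^2$.
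\end{proof}

\begin{proposition}\label{barrier}
There are constants $c_\mu,C_\mu>0$ with the following property. Let $F_t$ be a solution with $n(t)\ge n_*>0$ on $[t_0,t_1]$. For $0<\rho\le1$, $b_0>0$ and $0\le\eta_0\le s_0/2$, put
$$\Lambda=C_\mu Nb_0\rho^{-1/2}+32b_0^2+\nu_0,\qquad b(t)=b_0e^{-\Lambda(t-t_0)},$$
$$\eta(t)=\Big(\eta_0^{1/4}-c_\mu n_*\rho^{-1/2}\int_{t_0}^tb\Big)_+^4,\qquad \phi(t,x)=\frac{b(t)}\rho\,\Theta\Big(\frac x\rho+\eta(t)\Big).$$
If $F_t\ge\phi\sqrt x\dd x$ at $t=t_0$, then the same holds on $[t_0,t_1]$.
\end{proposition}

\begin{proof}
Replace $\eta$ by $\max\{\eta,\eta'\}$ with small $\eta'>0$; at the end let $\eta'\to0$. We check (\ref{sub}) with $a=2b_0$. With $s=x/\rho+\eta$,
$$q_\phi(v,x)=b^2\rho^{-1}q_\Theta(v/\rho+\eta,s).$$
Since $|\Theta'|\le2s^{-2}\one_{s\le1}$, $x\le\rho s$ and $\eta\le s$,
$$\sqrt x\,(\p_t\phi+\Lambda\phi)\le8c_\mu n_*b^2\rho^{-1}s^{-3/4}\one_{s\le1}.$$
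By Lemma \ref{profile}, the right side of (\ref{sub}) is at least
$$c\,n_*b^2\rho^{-1}s^{-3/4}\one_{s\le1}-12Nb\,\phi\,\one_{x\ge\rho s_0/2}.$$
So (\ref{sub}) holds for small $\theta$, with $c_\mu=c/16$ and $C_\mu=12\sqrt{2/s_0}$.
\end{proof}

\section{The Singularity of Monotone Solutions}

In this section $F_t$ is a monotone solution with $n(0)>0$. We fix $T<\infty$, so that $n(t)\ge n_*>0$ on $[0,T+1]$, and put
$$u(t,x)=xf(t,x),\qquad A(t)=\sup_xu(t,x),\qquad \underline a(t)=\liminf_{x\to0}u(t,x).$$
Recall that $\sqrt x\,u\le\frac32F_t((0,x])\le\frac32N$. By Lemma \ref{basic}(b) and Fatou's lemma, $\underline a\in L^2(0,T+1)$.

\begin{lemma}\label{harnack}
(a) $A\in L^2(0,T)$.

(b) $\sqrt x\,u(t,x)\to0$ as $x\to0$, uniformly for $t\le T$.

(c) $\underline a(t)>0$ for $0<t\le T$.
\end{lemma}

\begin{proof}
We first prove a Harnack inequality. There are constants $K_*,C_*,c_*>0$ such that, if $t\le T$, $\rho\le1$ and $K_*\sqrt\rho\le\alpha\le u(t,\rho)$, then
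\begin{equation}\label{H}
\underline a\ge c_*\alpha\quad\hbox{on }[t+\ell,t+2\ell],\qquad\hbox{where }\ \ell=C_*\sqrt\rho/\alpha\le\tfrac12 .
\end{equation}
Use Proposition \ref{barrier} with $\mu=1$ and $b_0=\alpha\eta_0/2$. Its hypothesis holds because $f\ge\alpha/\rho$ on $(0,\rho)$. Take $K_*=2/\eta_0$, so that $\tau:=\sqrt\rho/b_0\le1$. Since $b_0\sqrt\rho\le\frac32N$, we have $\Lambda\tau\le C'$ with a constant $C'\ge1$ independent of $\eta_0$. Let $\ell=\tau/(2C')$. Then $b\ge b_0/3$ on $[t,t+2\ell]$, and $\rho^{-1/2}\int_t^{t+\ell}b\ge1/(6C')$. If $\eta_0>0$ is fixed small enough, then $\eta=0$ from time $t+\ell$ on. This proves (\ref{H}).

(a) By (\ref{H}), and since $u\le\frac32N$ for $x\ge1$,
$$A(t)\le K_*+\tfrac32N+\frac2{c_*}\sup_{0<h\le1}\frac1h\int_t^{t+h}\underline a .$$
Apply the Hardy-Littlewood maximal theorem.

(b) Suppose $\sqrt\rho\,u(t,\rho)\ge\vep$ with $\rho$ small. Then (\ref{H}) with $\alpha=\vep/\sqrt\rho$ gives $\int\underline a^2\ge c_*^2C_*\vep$ on an interval of length $C_*\rho/\vep$. As $\underline a\in L^2$, this is impossible for small $\rho$.

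(c) We claim that $\sqrt xf$ is unbounded on $I\times(0,1]$ for every time interval $I\subset[0,T]$. Otherwise $\int f\dd x\le C$ and $\int_0^xf\le C\sqrt x$ on $I$. Then (\ref{strong}) and (\ref{q1}) give
$$\p_t(\sqrt xf)\ge2n_*\int_x^\infty f^2\dd y-C\sqrt xf\qquad(x\le1).$$
Since $E>0$ and $F_t$ is weakly continuous, we can shrink $I$ so that $\int_{x_1}^\infty f^2\ge c$ on $I$, for some $x_1\le1$. Then $\sqrt xf\ge c'>0$ on $(0,x_1)$ during the second half of $I$. Using the inequality again gives $\sqrt xf\ge c''\log(x_1/x)$ near the end of $I$, a contradiction.

Given $t_0>0$, choose $K\ge K_*$ so large that $\ell=C_*/K<t_0/2$. By the claim there are $t\in(t_0-2\ell,t_0-\ell)$ and $\rho\le1$ with $u(t,\rho)\ge K\sqrt\rho$. Now (\ref{H}) with $\alpha=K\sqrt\rho$ gives $\underline a(t_0)>0$.
\end{proof}

Our upper barriers for $u$ have the form
\begin{equation}\label{ubar}
\bar u(x)=\alpha+\eta x^{-1/2}-mx^{1/4}+\beta x,\qquad \alpha,\eta>0,\quad m,\beta\ge0 .
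\end{equation}
We write $\bar f=\bar u/x$. Given $A>0$, we consider two cases:
\begin{itemize}
\item[(i)] $m=\beta=0$;
\item[(ii)] $\beta>0$, $\alpha\le A$ and $m(2L)^{1/4}\le\vep_0\alpha$, where $L=A/\beta$.
\end{itemize}
Here $\vep_0$ is a small absolute constant. In case (ii), $\bar u>A$ on $[L,\infty)$. On $(0,2L]$, the function $\bar f-\beta$ is positive and decreasing, and $\bar u\ge\alpha/2+\eta x^{-1/2}$.

\begin{lemma}\label{touch}
Let $P=n\delta_0+p\sqrt x\dd x\in\cM$ have mass at most $N$. Suppose that $yp(y)\le\min\{A,\bar u(y)\}$ for all $y$, and that $p(x)=\bar f(x)$. In case (i),
\begin{equation}\label{up1}
xQ(P)(x)\le C\big(A^2\bar u(x)+N^2\big).
\end{equation}
In case (ii), $x\le L$ and
\begin{equation}\label{up2}
xQ(P)(x)\le C(A^3+N^2)+n\sqrt x\,\Big\{CA\beta\Big(\frac Lx\Big)^{1/4}-\frac{c\,\alpha m}{x^{3/4}}-\alpha\int_x^L\frac{\bar u(y)-yp(y)}{y(x+y)}\dd y\Big\}.
\end{equation}
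The constants $c,C>0$ are absolute.
\end{lemma}

\begin{proof}
Let $k=p(x)$, $e=(p-k)_+$ and $B=\sup_{y\ge x}yp(y)\le A$. In case (i), $B=\bar u(x)$.

{\bf Step 1.} \emph{The terms of (\ref{Q}) other than $nx^{-1/2}q_p(0,x)$.} We have $xW\le\sqrt2$ and $xS_p\le CB^3$. For $h\le x/2$, $e(x-h)\le\bar f(x-h)-\bar f(x)\le Chk/x$. Also $e(y)\le A/y$. Hence $I_e\le CAk$, and $R_o\le2B^2/x$. By (\ref{id2}), $q_p(v,x)\le CAB/x$. By (\ref{id1}), the terms in question contribute at most $C(A^2B+N^2)$ to $xQ(P)(x)$.

{\bf Step 2.} \emph{The term $q_p(0,x)$.} Symmetrizing $I_e$ in (\ref{id2}), we get
$$q_p(0,x)=2\int_0^x\Big\{\Big(1-\frac yx\Big)e(y)e(x-y)-p(y)\big[k-p(x+y)\big]\Big\}\dd y-k^2x+2\int_x^\infty p(y)p(x+y)\dd y .$$
Since $e\ge0$, the first integral increases if we replace $p(x\pm y)$ by $\bar f(x\pm y)$. The result is affine in $p(y)$. With $s=y/x$, the coefficient of $p(y)$ is $2/x$ times
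$$\bar u(x-y)+\frac{\bar u(x+y)}{1+s}-(2-s)\bar u(x)\ge\frac{s^2}{1+s}\big(\bar u(x)-x\bar u'(x)\big)\ge0 .$$
Here we used that $\bar u$ is convex and $\bar f'(x)\le0$. So we may also replace $p(y)$ by $\bar f(y)$ in the first integral.

Let $w=\bar f-\beta$. Replacing $\bar f$ by $w$, and $k$ by $w(x)$, increases the first two terms further. In case (i) this gives $q_p(0,x)\le q_w(0,x)$.

In case (ii), the last term is at most
$$2\int_x^L\bar f(y)\bar f(x+y)\dd y-2\int_x^L(\bar f-p)(y)\bar f(x+y)\dd y+\frac{2A^2}L .$$
Since $\eta x^{-1/2}\le\bar u(x)\le A$, we have $|w(y)|\le2A/y+my^{-3/4}$ for $y\ge x$. Therefore
$$\int_x^L\bar f(y)\bar f(x+y)\dd y\le\int_x^\infty w(y)w(x+y)\dd y+CA\beta\Big(1+\log\frac Lx\Big).$$
Using $2\bar f(x+y)\ge\alpha/(x+y)$, we obtain
$$q_p(0,x)\le q_w(0,x)+CA\beta\Big(\frac Lx\Big)^{1/4}-\alpha\int_x^L\frac{\bar u(y)-yp(y)}{y(x+y)}\dd y .$$

{\bf Step 3.} \emph{The term $q_w(0,x)$.} Testing the identity $\int\vp\,q_w(0,x)\dd x=2\iint_{y<z}w(y)w(z)\Dt_y\vp(z)$ shows that
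$$q_w(0,x)=\frac{{\rm d}^2}{{\rm d}x^2}\iint w(y)w(z)\big(y\wedge z-|y\vee z-x|\big)_+\dd y\dd z .$$
For a pair of powers $y^{-i}$, $z^{-j}$ with $i,j\in\{\frac34,1,\frac32\}$, the double integral is a finite positive constant times $x^{3-i-j}$. So, with positive constants $c_1,\dots,c_4$,
$$q_w(0,x)=-c_1\alpha\eta x^{-3/2}-c_2\alpha mx^{-3/4}+c_3m^2x^{-1/2}+c_4\eta mx^{-5/4}.$$
Since $mx^{1/4}\le\vep_0\alpha$, this is at most $-\frac12c_2\alpha mx^{-3/4}$ for small $\vep_0$.
\end{proof}

\begin{lemma}\label{upper}
Let $\bar u(t,x)$ have the form (\ref{ubar}), with coefficients absolutely continuous on $[t_0,t_1]$. Assume (i) with $A=A(t)$, or (ii) with a constant $A\ge\sup u$. Suppose that $u<\bar u$ for $x$ outside a fixed compact set $K\subset(0,\infty)$. Put $p=f\wedge\bar f$, and suppose that a.e.\ on $\{u\ge\bar u\}$ the derivative $\p_t\bar u$ is at least the right side of (\ref{up1}), respectively (\ref{up2}). If $u\le\bar u$ at $t=t_0$, then the same holds on $[t_0,t_1]$.
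\end{lemma}

\begin{proof}
The function $p$ is nonincreasing in both cases. Write $F=P+D^+$, where $P=n\delta_0+p\sqrt x\dd x$; the measure $D^+$ is carried by $K$. Use Lemma \ref{kato} with $g=\bar f$, $\og_-=0$, and $\og_+\le1$ equal to $1$ on $K$. An admissible $\psi$ takes values in $[0,1]$, equals $1$ $D^+$-a.e., and vanishes a.e.\ where $f<\bar f$. We have
$$\cT^\kappa(F,F,F)-\cT^\kappa(P,P,P)=\cT^\kappa(F,F,D^+)+\cT^\kappa(F,D^+,P)+\cT^\kappa(D^+,P,P).$$
Here $\cT_1^\kappa(F,F,D^+)[\psi]\le0$. In all the other terms $y\ge\frac12\min K$, so the kernel is bounded. The quadratic parts differ by at most $C\|D^+\|$. Hence $\cQ^\kappa(F)[\psi]\le\cQ^\kappa(P)[\psi]+C\|D^+\|$. By (\ref{Qkappa}) and Lemma \ref{touch} we can take $\Gamma_\kappa=C\|D^+\|+C\sqrt\kappa$. Gronwall's lemma gives $D^+=0$.
\end{proof}

\begin{proposition}\label{RJ}
(a) If $A(t_0)<\infty$, then $A$ is bounded on $[t_0,T]$. In particular $A$ is locally bounded on $(0,T]$.

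(b) If $u(t_0,x)\to a\in(0,\infty)$ as $x\to0$, then $\limsup_{t\downarrow t_0,\,x\to0}u(t,x)\le a$.

(c) $F_t\in\cR$ for every $t\in(0,T]$.
\end{proposition}

\begin{proof}
(a) Apply Lemma \ref{upper}, case (i), to
$$\bar u=\exp\Big(C\int_{t_0}^tA^2\Big)\big(A(t_0)+1+CN^2(t-t_0)+\eta x^{-1/2}\big).$$
This is allowed by Lemma \ref{harnack}(a) and (b). Then let $\eta\to0$. The second assertion follows because $A(t)<\infty$ for a.e.\ $t$.

(b) By (a) we can fix a constant $A\ge\sup u+2$ on $[t_0,T]$. Given $\vep\in(0,1)$, choose $\beta>0$ with $u(t_0,x)\le a+\vep+\beta x$. With $m=0$, the right side of (\ref{up2}) is bounded by a constant $C'$ independent of $\eta$. Apply Lemma \ref{upper} to $a+\vep+C'(t-t_0)+\eta x^{-1/2}+\beta x$ for $t-t_0\le1/C'$, and let $\eta\to0$.

(c) Fix $t_0>0$. Let $A$ be a constant with $A\ge u+1$ for $t$ near $t_0$, and set
$$\bar a=\lim_{r\to0}\ \sup\{u(t,x)\ |\ x\le r,\ t_0-r\le t\le t_0\}.$$
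Then $0<\underline a(t_0)\le\bar a<\infty$, and it suffices to show that $\underline a(t_0)=\bar a$. If not, there are $\vep\in(0,\bar a/3)$ and $x_j\to0$ with $u(t_0,x_j)\le\bar a-3\vep$.

{\bf Step 1.} \emph{There is $K$ such that, for large $j$ and every $t\in[t_0-\sqrt{x_j},t_0]$, we have $u(t,y)<\bar a-2\vep$ for some $y\in[x_j/K,Kx_j]$.}

Suppose instead that $u(t,\cdot)\ge\bar a-2\vep$ on this interval. Start Proposition \ref{barrier} at time $t$ with
$$b_0=\frac{\bar a-2\vep}{1+\mu},\qquad \rho=Kx_j,\qquad \eta_0=K^{-2}.$$
Its hypothesis holds on $(0,x_j/K)$ by monotonicity, and on $[x_j/K,\rho]$ by assumption. It yields
$$u(t_0,x_j)\ge b_0(1-3/K)e^{-\Lambda\sqrt{x_j}},\qquad \Lambda\sqrt{x_j}\le C_\mu Nb_0K^{-1/2}+C\sqrt{x_j}.$$
Choosing $\mu$ small, then $K$ large, then $j$ large, we get $u(t_0,x_j)>\bar a-3\vep$. This is a contradiction.

By monotonicity of $f$, it follows that $u(t,\cdot)\le\bar a-\vep$ on $[y,(1+\vep/\bar a)y]$.

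{\bf Step 2.} Now put $\rho=x_j/K$, and use the variables $\xi=x/\rho$ and $\tau\in[0,\tau_0]$, where $t=t_0-\sqrt\rho\,(\tau_0-\tau)$ and $\tau_0\le1$. In these variables (\ref{up2}) keeps its form as a bound for $\p_\tau\bar u$, except that its first term is multiplied by $\sqrt\rho$. Take
$$\bar u=\bar a+\gamma(1+\tau)-m(1+\xi^{1/4})+(4m+\gamma^4)\xi+\eta\xi^{-1/2},\qquad m=c_1\tau^3 .$$
Here $c_1$, $\tau_0$, $\gamma$ and $j$ are chosen below, in this order. Thus $\beta=4m+\gamma^4$ and $L=A/\beta$. For small $m$ and $\gamma$, condition (ii) holds, $L\ge2K^2$, and $\bar u\ge\bar a-\vep/2$. By Step 1, the integral in (\ref{up2}) is then bounded below by a positive constant whenever $\xi\le1$. This constant depends only on $\vep$, $K$ and $\bar a$. For $\xi\le L$ we also have
$$\beta\sqrt\xi\,(L/\xi)^{1/4}\le C\beta^{3/4}\xi^{1/4}\le C(m^{3/4}\xi^{1/4}+\gamma^2).$$
So the differential inequality in Lemma \ref{upper} follows from
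\begin{equation}\label{need}
\gamma+m'(4\xi-1-\xi^{1/4})+c_2m\xi^{-1/4}+\sigma\sqrt\xi\,\one_{\xi\le1}\ge C_2\big(m^{3/4}\xi^{1/4}+\gamma^2+\sqrt\rho\,\big),
\end{equation}
where $c_2,C_2,\sigma>0$ are independent of $c_1,\tau_0,\gamma,\eta$ and $j$.

We have $m'=3c_1^{1/3}m^{2/3}$ and $c_2m\xi^{-1/4}+\sigma\sqrt\xi\ge(c_2m)^{2/3}\sigma^{1/3}$. Choose $c_1$ with $12c_1^{1/3}=c_2^{2/3}\sigma^{1/3}$. Then the left side of (\ref{need}) is at least $\gamma+2m'\max\{1,\xi\}$. Choose $\tau_0$ so small that $C_2m^{3/4}\le m'$ and the smallness conditions on $m$ hold. Choose $\gamma$ small, with $2C_2\gamma\le1$ and $2\gamma<c_1\tau_0^3/8$. Then (\ref{need}) holds for large $j$.

For large $j$ we also have $u\le\bar u$ at $\tau=0$. For $\xi\le A/\gamma^4$ this follows from the definition of $\bar a$, and for larger $\xi$ from $u\le A$. Apply Lemma \ref{upper} and let $\eta\to0$. We obtain
$$u\le\bar a+2\gamma-c_1\tau_0^3/8+C\xi\qquad(\tau_0/2\le\tau\le\tau_0).$$
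This contradicts the definition of $\bar a$.
\end{proof}

\section{Proof of Theorem \ref{main}}

{\bf Part (I).} Let $F_0\in\cR$. By Propositions \ref{exist} and \ref{RJ} there is a monotone solution $G_t$ with $G_0=F_0$, and $G_t\in\cR$ for all $t$. Let $g$ be its density, and let $F_t$ be any solution with the same datum. The set of times at which $F_t=G_t$ is closed, and the hypotheses hold again at each such time. So it suffices to prove that $D_t=F_t-G_t$ vanishes on some interval $[0,\tau]$.

{\bf Step 1.} \emph{Preparation.} Let $a=\lim_{x\to0}xg(0,x)$. On $[0,1]$ we have $n(t)=F_t(\{0\})\ge n_*>0$ and $xg\le A$, and both solutions have bounded second moments.

Given $\vep\in(0,\frac12)$, put $a'=(1-\vep)a$. There are $\rho_0,\tau\in(0,1]$ such that for $t\le\tau$,
\begin{equation}\label{prep}
F_t\ge a'x^{-1/2}\dd x\ \hbox{ and }\ |xg-a'|\le2\vep a\ \hbox{ on }(0,\rho_0],\qquad F_t((0,\rho_0])\le\vep .
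\end{equation}
The lower bounds for $F_t$ and $g$ follow from Proposition \ref{barrier}, with $\eta_0=0$, with $\mu$ and $\rho$ small, and with $b_0$ slightly less than $a$. The upper bound for $g$ is Proposition \ref{RJ}(b). The last inequality follows from weak continuity and Lemma \ref{basic}(a).

Below, $c$ and $C$ do not depend on $\vep$ or on the parameters $K,\rho,r,\kappa$, unless this is shown by a subscript. We shall choose $K\ge3$, then $\vep$, and then $\rho\le\rho_0/(K+1)$. Put
$$\og(x)=x^{1/4}+x,\qquad Y=\int\og\dd|D|,\qquad V=\int_{(0,\rho]}x^{-1/4}\dd|D| .$$
For $r<\rho/2$ let $\og_r=\og\zeta_r$, where $\zeta_r$ is piecewise linear, equal to $1$ on $[2r,1/r]$ and to $0$ outside $[r,2/r]$. The errors caused by this cut-off will be bounded by a multiple of
$${\cal E}_r=r^{1/4}+r^{-3/4}(F+G)((0,2r])^2+\int_{(0,2r]}x^{-1/4}\dd(F+G).$$
By Lemma \ref{basic}(b) and dyadic summation, $V\in L^1(0,\tau)$ and $\int_0^\tau{\cal E}_r\dd t\le Cr^{1/4}$.

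We use Lemma \ref{kato} with $\og_\pm=\og_r$. By (\ref{Qkappa}), it suffices to estimate, for admissible $\psi$ and $\kappa<r$,
$$\cQ^\kappa(F)[\psi]-\cQ^\kappa(G)[\psi]=\int\cJ[\psi]\dd D\dd(F+G)+\big(\cT^\kappa(D,G,G)+\cT^\kappa(F,D,G)+\cT^\kappa(F,F,D)\big)[\psi].$$
Here $D$ includes its atom at $0$. If $\varsigma$ is the sign of $D$, then $\varsigma\psi=\og_r$ $|D|$-a.e. Also $|\psi|\le\og_r\le\og$ everywhere.

{\bf Step 2.} \emph{The quadratic term.} With $D$ at the point $y$, we have
$$\varsigma(y)\Dt\psi\le\og(x)+\og(x_*)+\og(z)-\og_r(y)\le C(1+y^{1/4}+z)+(\og-\og_r)(y).$$
Since $\nu\le\frac43(\sqrt y+\sqrt z)$ and the second moments are bounded, the quadratic term is at most $C\|D\|_1+Cr^{1/4}$.

{\bf Step 3.} \emph{$D$ in the bottom or middle slot.} For $h\le y$ put $k_g=\Dt_h(g\one_{(y,\infty)})$, so that $\int_y^\infty g\Dt_h\psi=\int_0^\infty\psi k_g$. We have $|k_g|\le4g(y)$ everywhere, and $|k_g(\xi)|\le g(\xi-y)-g(\xi+y)$ for $\xi\ge3y$. For $s\ge3y$, integration by parts gives
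$$\int_s^\infty\og|k_g|\le Cy\Big(\og(s)g(s/2)+\int_{s/2}^\infty\og'g\Big).$$
Using $g\le\min\{A/x,\frac32Nx^{-3/2}\}$, we obtain
\begin{equation}\label{kg}
\int_0^\infty\og|k_g|\le C(y^{1/4}+y^{1/2}),\qquad \int_{Ky}^\infty\og|k_g|\le C(K^{-3/4}y^{1/4}+y^{1/2}).
\end{equation}
The integral of $\cS_2[\psi]$ against ${\rm d}G(z)$ is bounded by $C\sqrt y\,g(y)\og(y)$. Hence
$$\Big|\int_y^\infty\cS[\psi]\dd G(z)\Big|\le C(1+y^{-1/4}).$$
It follows that $\cT^\kappa(D,G,G)[\psi]\le C\|D\|$.

In $\cT^\kappa(F,D,G)[\psi]$, the region $y>\rho$ contributes at most $C_\rho\|D\|$. The region $0<x\le y\le\rho$ contributes at most $C\vep V$, by (\ref{prep}). The region $y<2r$ contributes at most $C{\cal E}_r$. What remains is
\begin{equation}\label{m1}
2n\int_{[2r,\rho]}\Big(\int_y^\infty g(z)\Dt_y\psi(z)\dd z\Big)\frac{{\rm d}D(y)}{\sqrt y}.
\end{equation}

{\bf Step 4.} \emph{$D$ in the top slot.} Here $\varsigma(z)\Dt_h\psi(z)\le\Dt_h\og_r(z)$. The right side is at most $Cr^{-3/4}h$ for $z<2r$, and at most $Ch$ for $z>1/r$. Since $h\le\sqrt{yz}$, these two regions contribute at most $C{\cal E}_r+C\|D\|$ to $\cT_1^\kappa$.

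For $z\in[2r,1/r]$ we have $\varsigma(z)\Dt_h\psi(z)\le\Dt_h\og(z)\le0$, so any part of this region may be discarded. We keep only $x=0$ and $z\le\rho$. On $(0,\rho]$ write $F=a'y^{-1/2}\dd y+X$, where $X\ge0$ by (\ref{prep}). The part of $X$ in $[z/2,z]$ contributes at most
\begin{equation}\label{good}
-c\,n_*\int_{[2r,\rho]}z^{-3/4}X([z/2,z])\dd|D|(z).
\end{equation}
The first part of $F$ contributes
\begin{equation}\label{m2}
2n\int_{[2r,\rho]}\Big(a'\int_\kappa^z\Dt_y\psi(z)\frac{{\rm d}y}y\Big)\frac{{\rm d}D(z)}{\sqrt z}.
\end{equation}

In $\cT_2^\kappa$ we have $x>0$, $y\ge z/2$ and $|\cS_2[\psi]|\le C\og(z)/z$. Also $\cS_2[\psi]=0$ for $z<r$. The regions $z>\rho$ and $z<2r$ contribute at most $C_\rho\|D\|+C{\cal E}_r$. By (\ref{prep}), the rest is at most
$$C\vep\int_{[2r,\rho]}z^{-3/4}\big(X([z/2,z])+a\sqrt z\,\big)\dd|D|(z).$$
For small $\vep$, its sum with (\ref{good}) is at most $C\vep V$.

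{\bf Step 5.} \emph{Dissipation.} The sum of (\ref{m1}) and (\ref{m2}) is $2n\int_{[2r,\rho]}z^{-1/2}M(z)\dd|D|(z)$, where
$$M(z)=a'\int_\kappa^z\Dt_y\tilde\psi(z)\frac{{\rm d}y}y+\int_0^\infty\tilde\psi k_g\dd\xi,\qquad \tilde\psi=\varsigma(z)\psi .$$
Here $k_g$ is taken with $h=y=z$. Note that $\tilde\psi(z)=\og(z)$ and $|\tilde\psi|\le\og$. The kernel obtained from $k_g$ by putting $1/x$ in place of $g$ is
$$k_0(\xi)=\frac1{\xi+z}+\frac{\one_{\xi>2z}}{\xi-z}-\frac{2\cdot\one_{\xi>z}}\xi .$$
It also satisfies the second bound in (\ref{kg}). By (\ref{prep}), $|k_g-a'k_0|\le8\vep a/z$ for $\xi\le Kz$. So replacing $k_g$ by $a'k_0$ changes $M(z)$ by at most
$$C\big(\vep K^{5/4}+K^{-3/4}+\rho^{1/4}\big)z^{1/4}.$$

After this replacement, the total coefficient of $\tilde\psi(\xi)\dd\xi$ is $a'$ times
$$\frac{\one_{|\xi-z|>\kappa}}{|\xi-z|}+\frac1{\xi+z}-\frac{2\cdot\one_{\xi>z}}\xi .$$
By convexity of $1/x$, this is nonnegative outside $(z,z+\kappa]$. On that interval it is at least $-2/z$. We may therefore replace $\tilde\psi$ by $\og$, at a cost $C_r\kappa$. Since $\og$ is concave, the resulting expression is
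$$a'\int_\kappa^z\Dt_y\og(z)\frac{{\rm d}y}y+a'\int_z^\infty\Dt_z\og(\xi)\frac{{\rm d}\xi}\xi\le-c\,z^{1/4}.$$
The second integral is identified with $\int\og k_0$ by cutting $\og$ off smoothly at a large $L$; the error is $O(1/L)$.

Choose $K$ large, then $\vep$ small, then $\rho$ small. Then $M(z)\le-\frac c2z^{1/4}+C_r\kappa$, and the terms $C\vep V$ of Steps 3 and 4 are absorbed. Collecting all terms, we can take
$$\Gamma_\kappa=-c'V+C_\rho\|D\|_1+C{\cal E}_r+C_r\sqrt\kappa,\qquad c'>0 .$$
Apply Lemma \ref{kato} and let $r\to0$. We get
\begin{equation}\label{final}
Y(t)\le\int_0^t\big(-c'V+C_\rho\|D_s\|_1\big)\dd s\qquad(t\le\tau).
\end{equation}

The two solutions have the same mass, so $|D(\{0\})|\le|D|((0,\infty))$. Hence, for every $\rho_1\le\rho$,
$$\|D\|_1\le2\int_{(0,\infty)}(1+x)\dd|D|\le2\rho_1^{1/4}V+2\rho_1^{-1/4}Y .$$
Taking $\rho_1$ small in (\ref{final}) gives $Y(t)\le C_{\rho_1}\int_0^tY$. Thus $Y=0$ on $[0,\tau]$. So $D_t$ vanishes on $(0,\infty)$, and by conservation of mass $D_t=0$. This proves Part (I).

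\medskip
{\bf Part (II).} By Lemma \ref{basic}(c), the second moments of $F_t^k$ are bounded uniformly in $k$ on bounded time intervals. For $\vp\in C_b^2$, the functions $t\mapsto\int\vp\dd F_t^k$ are uniformly Lipschitz. As in Step 2 of Proposition \ref{exist}, every subsequence has a further subsequence that converges weakly, locally uniformly in time, to a solution with datum $F_0$. By Part (I) this limit is $F_t$.

\medskip
{\bf Part (III).} Existence is Proposition \ref{exist}. Proposition \ref{RJ}(c), applied to $G_{s+t}$, gives $G_t\in\cR$ for all $t>s$. The last assertion follows from Part (I). \hfill$\Box$

\end{document}
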